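\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Entry-faithful 2-neighbour-transitive codes]{Entry-faithful 2-neighbour-transitive codes with minimum distance at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie, Giudici, Hawtin and Praeger classified the entry-faithful $2$-neighbour-transitive codes in Hamming graphs with minimum distance at least $5$. We extend the classification to minimum distance at least $3$, that is, to all error-correcting codes. The additional codes are the binary repetition code of length $4$, the $[7,3,4]$ simplex code, and the direct powers of the binary repetition code of length $3$. As a consequence, over an alphabet whose size is not a prime power, the only $2$-neighbour-transitive error-correcting code is the repetition code of length $3$.
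\end{abstract}

\maketitle

\section{Introduction}

The Hamming graph $H(m,q)$ has vertex set $Q^M$, where $M$ is a set of $m$ \emph{entries} and $|Q|=q\ge2$. Its automorphism group is $S_q\wr S_m$. A \emph{code} $C$ is a set of vertices, $\delta$ denotes its minimum distance, and $C_i$ is the set of vertices at distance exactly $i$ from $C$. Two codes are \emph{equivalent} if an automorphism maps one to the other.

For $X\le\Aut(C)$, the code is \emph{$(X,2)$-neighbour-transitive} if $C$, $C_1$ and $C_2$ are (non-empty) $X$-orbits. It is \emph{$X$-completely transitive} if every non-empty $C_i$ is an $X$-orbit. We omit $X$ when $X=\Aut(C)$. The group $X$ is \emph{entry-faithful} if it acts faithfully on $M$.

Let $\Rep(m,q)$ be the repetition code, let $R_m=\Rep(m,2)$, and let $R_3^n$ be the direct product of $n$ copies of $R_3$, a code of length $3n$. Let $\cS$ be the binary $[7,3,4]$ simplex code. Let $\cE$ be the even weight subcode of the punctured Hadamard $12$ code; it has length $11$, twelve words, and $\delta=6$.

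\subsection*{Previous results}
The best known classification is the following.

\begin{theorem}[Gillespie, Giudici, Hawtin and Praeger \cite{GGHP}]\label{old}
Let $X$ be entry-faithful and let $C$ be $(X,2)$-neighbour-transitive, with $|C|\ge2$ and $\delta\ge5$. Then either $C$ is equivalent to $R_m$, or $C$ is equivalent to $\cE$ and $X\cong M_{11}$. The code $\cE$ does occur, and it is not completely transitive.
\end{theorem}

Later work has concerned groups with a non-trivial kernel on $M$. Gillespie and Hawtin \cite{GH} settled the case of an almost simple action on the alphabet, for $\delta\ge3$. Affine actions on the alphabet have been studied for $\delta\ge5$ in \cite{BH,GHP,Haw,HP}; see also the survey \cite{survey}. To my knowledge, the entry-faithful case has remained open for $\delta=3$ and $\delta=4$.

\subsection*{New results}
We settle that case. We also allow $C_2$ to be empty, so that perfect single-error-correcting codes are covered.

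\begin{theorem}\label{main}
Let $C$ be a code in $H(m,q)$ with $|C|\ge2$ and $\delta\ge3$. There is an entry-faithful group $X\le\Aut(C)$ that is transitive on $C$, on $C_1$, and on $C_2$ if $C_2\neq\emptyset$, if and only if $q=2$ and $C$ is equivalent to one of the following:
\begin{enumerate}
\item[(i)] $R_m$, with $m\ge3$;
\item[(ii)] $R_3^n$, with $n\ge2$;
\item[(iii)] $\cS$, in which case necessarily $X\cong\PSL_3(2)$;
\item[(iv)] $\cE$, in which case necessarily $X\cong M_{11}$.
\end{enumerate}
\end{theorem}

The first corollary extends the second main theorem of \cite{GGHP} from $\delta\ge5$ to $\delta\ge3$. The second has no faithfulness hypothesis.

\begin{corollary}\label{ct}
A code with $|C|\ge2$ and $\delta\ge3$ is $X$-completely transitive for some entry-faithful $X$ if and only if it is equivalent to a code in \textup{(i)}, \textup{(ii)} or \textup{(iii)}.
\end{corollary}

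\begin{corollary}\label{additive}
Let $C$ be a $2$-neighbour-transitive code with $|C|\ge2$ and $\delta\ge3$, not equivalent to $\Rep(3,q)$ or $\cE$. Then $q$ is a prime power, and $C$ is equivalent to a union of cosets of a non-zero additive subgroup of $\F_q^m$.
\end{corollary}

The proof of Theorem~\ref{old} rests on the fact that, for $\delta\ge5$, a codeword stabiliser is $2$-homogeneous on $M$. This fails for smaller $\delta$: in (ii), the whole group $X$ is imprimitive on $M$. We show instead that, apart from (ii) and very short codes, a natural representation of $X$ is absolutely irreducible, and $X$ is quasiprimitive on $M$. We then show that $|C|$ is exponential in $m$, which leaves few groups.

The last step depends on the classification of finite simple groups, through Mar\'oti's bound \cite{Mar} and the published tables of primitive groups of small degree \cite{DM,RD}. Facts about individual small groups are from the Atlas \cite{Atlas}. Theorem~\ref{old} is quoted for $\delta\ge5$.

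\section{The examples}\label{examples}

We show that each code in (i)--(iii) is completely transitive under an entry-faithful group.

(i) As in \cite{GGHP}, let $S_m$ act on $H(m,2)$ by permuting entries, with odd permutations also complementing every entry. This action is entry-faithful. For $m\ge3$, the group $A_m$ is transitive on the words of each weight. So the orbits are the sets of words of weight $w$ or $m-w$, and these form the distance partition of $R_m$.

(ii) The group $S_3$ from (i) has two orbits on $H(3,2)$, the constant and the non-constant words. Hence the orbits of the entry-faithful group $S_3\wr S_n$ on $H(3n,2)$ are determined by the number of non-constant triples. This number is the distance to $R_3^n$.

(iii) The action of $X=\PSL_3(2)$ on the $14$ cosets of a subgroup $A_4$ has seven blocks of size $2$. It embeds $X$ in $S_2\wr S_7$ as an entry-faithful group fixing no vertex. A maximal subgroup $F=7{:}3$ has odd order, so it has two orbits of length $7$ on the cosets and fixes a vertex, say $\mathbf 0$. The orbit $C=\mathbf 0^X$ has size $8$, and $X\cong\PSL_2(7)$ is $2$-transitive on it.

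Each symbol occurs four times in each entry, so the seven non-zero codewords all have weight $4$. As $F$ is $2$-homogeneous on $M$, they form the unique $2$-$(7,4,2)$ design. Thus $C$ is equivalent to $\cS$. Let $C'$ consist of the complements of the words of $C$, so that $C\cup C'$ is the perfect Hamming code. Complementation commutes with $X$, so $C$, $C_1$, $(C')_1$ and $C'$ are the $X$-orbits. They lie at distances $0,1,2,3$ from $C$.

The theorem does not extend as it stands to $\delta=2$. For even $m\ge4$, the words of weight $m/2$ form a completely transitive code for the group in (i).

\section{Set-up}

Put $\Omega=M\times Q$ and $Q_i=\{i\}\times Q$. We regard a vertex as a subset of $\Omega$ meeting each $Q_i$ once; automorphisms act on $\Omega$ and permute the sets $Q_i$. We write $X_i$ for the stabiliser of the entry $i$, and $X_{ij}=X_i\cap X_j$. The $p$-adic valuation is $v_p$, and we often use the inequality $v_p(m!)<m/(p-1)$.

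Call $(C,X)$ \emph{locally transitive} if $C$ is an $X$-orbit with $|C|\ge2$ and, for $\alpha\in C$, the stabiliser $X_\alpha$ is transitive on the $m(q-1)$ neighbours of $\alpha$. This holds whenever $\delta\ge3$ and $X$ is transitive on $C$ and $C_1$, since each vertex of $C_1$ then has a unique neighbour in $C$. The next lemma is standard; compare \cite[Section 2]{GGHP}.

\begin{lemma}\label{basic}
Let $(C,X)$ be locally transitive and let $\alpha\in C$.
\begin{enumerate}
\item Either $C=Q^M$, or $\delta\ge2$ and $C_1$ is an $X$-orbit.
\item $|C|\,m(q-1)$ divides $|X|$.
\item $X_\alpha$ is transitive on $M$, and $X_i$ is transitive on $C$ and $2$-transitive on $Q_i$. Each point of $\Omega$ lies in $|C|/q$ codewords.
\item A normal subgroup of $X$ that is transitive on $M$ either fixes a vertex or is transitive on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two codewords are adjacent, then all neighbours of all codewords lie in $C$. This gives (1), and (2) is the orbit--stabiliser theorem.

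Since $X_\alpha$ is transitive on $M$, the group $X$ is transitive on $C\times M$, so $X_i$ is transitive on $C$. No entry is constant on $C$, so $X_i$ moves the point $\alpha\cap Q_i$. The stabiliser of that point is transitive on the rest of $Q_i$. This gives (3).

If $R$ is as in (4), then $R_i$ is normal in $X_i$, so it is trivial or transitive on $Q_i$. In the first case every $R$-orbit on $\Omega$ is a vertex.
\end{proof}

We prove the following statement by induction on $m$. Allowing $\delta=2$ in case (b) is needed for the induction.

\begin{theorem}\label{core}
Let $(C,X)$ be locally transitive, with $X$ entry-faithful. Suppose that either
\begin{enumerate}
\item[(a)] $\delta\in\{3,4\}$ and $C_2$ is an $X$-orbit, or
\item[(b)] $C_2=\emptyset$.
\end{enumerate}
Then $q=2$, and $C$ is equivalent to $R_3^n$ for some $n\ge1$, to $R_4$, or to $\cS$. In the last case $X\cong\PSL_3(2)$. In particular, in case \textup{(b)} the code is equivalent to $R_3$.
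\end{theorem}

\emph{Until the end of Section~\ref{groups}, $(C,X)$ is a counterexample to Theorem~\ref{core} with $m$ minimal.} Since $|X|$ divides $m!$ and $q^m$ does not, $C\ne Q^M$. So $\delta\ge2$ and $C_1$ is an orbit. In case (b) we have $\delta\le3$.

\begin{lemma}
$m\ge5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, $q$ divides $|C|$ and $|C|(q-1)$ divides $(m-1)!$. For $m\le4$ this leaves
\[(m,q,|C|)=(3,2,2),\ (4,2,2),\ (4,3,3),\ (4,2,6).\]
If $|C|=q$, then $C$ is equivalent to $\Rep(m,q)$ by Lemma~\ref{basic}(3). The codes $R_3$ and $R_4$ are not counterexamples. For $\Rep(4,3)$, the vertices $0011$ and $0012$ of $C_2$ have different numbers of nearest codewords, so neither (a) nor (b) holds. For $(4,2,6)$, case (a) violates the sphere-packing bound, and case (b) gives an orbit $C_1$ of size $10$, which does not divide $4!$.
\end{proof}

\section{Projections onto blocks}

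Projections of neighbour-transitive codes onto blocks of entries were studied in \cite{GP,GH}. Entry-faithfulness gives a much stronger conclusion here.

\begin{proposition}\label{proj}
Suppose that $X$ preserves a partition of $M$ into $n\ge2$ blocks of size $k$. Then the projection $P_B$ of $C$ onto each block $B$ is all of $Q^B$.
\end{proposition}

\begin{proof}
Suppose not. Let $Y$ be the group induced on $Q^B$ by the stabiliser $X_B$. By Lemma~\ref{basic}(3), $(P_B,Y)$ is locally transitive. So no two words of $P_B$ are adjacent. The same holds for every block.

\emph{Step 1: $C$ is a product of perfect codes.}
For a vertex $v$, let $u(v)$ be the number of blocks $B$ for which the projection $v_B$ is not in $P_B$. The function $u$ is $X$-invariant, and $d(v,C)\ge u(v)$. Changing a codeword in two entries from different blocks gives a vertex with $u=2$, which therefore lies in $C_2$. So (a) holds, and $u=2$ throughout $C_2$.

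Now change a codeword $\alpha$ in two entries of one block $B$. The resulting vertex has $u\le1$, so it lies in $C_1$. Its neighbour $\beta\in C$ differs from $\alpha$ in those two entries and one more. The third entry also lies in $B$, since otherwise $\alpha$ and $\beta$ would have adjacent projections onto another block.

Let $F$ be the set of projections onto $B$ of the codewords that agree with a given codeword outside $B$. By the previous paragraph, no word of $Q^B$ is at distance exactly $2$ from $F$. So every word is within distance $1$ of $F$. As $F\subseteq P_B$ and $P_B$ has no adjacent words, $F=P_B$. Hence $C=\prod_B P_B$, and each $P=P_B$ is a perfect code with minimum distance $3$.

\emph{Step 2: $q=2$.}
The adjacency operator of $H(k,q)$ sends the indicator function $1_P$ to $1-1_P$, so it has eigenvalue $-1$. Its eigenvalues are $k(q-1)-qj$ for $0\le j\le k$. Thus $1+k(q-1)=qj$ with $1\le j\le k-1$, and $|P|=q^{k-1}/j$.

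If $q\ge3$, choose an odd prime $p$ dividing $q$, or else take $p=2$, in which case $4\mid q$. Then
\[v_p(|P|)\ \ge\ (k-1)v_p(q)-\lfloor\log_p(k-1)\rfloor\ \ge\ \frac{k}{p-1}.\]
This is impossible, because $|C|=|P|^n$ divides $(kn)!$.

\emph{Step 3: $k=3$.}
Now $k=2^r-1$ and $|P|=2^{k-r}$. Let $G$ be the group induced on $B$ by $X_B$. As $X$ is entry-faithful, it embeds in $G\wr S_n$. Hence $n(k-r)<n\,v_2(|G|)+n$, and so $v_2(|G|)\ge k-r=v_2(k!)$. Therefore $G$ contains a Sylow $2$-subgroup of $S_k$, and hence a transposition. Since $G$ is transitive of odd degree, two of its transpositions share exactly one point. So $G$ contains a $3$-cycle.

It follows that some $g\in Y$ of order $3$ induces a $3$-cycle on $B$. It fixes one of the $2^k$ words. Up to equivalence, then, $g$ just permutes the first three entries cyclically. It moves every word a distance at most $2$, so it fixes every word of $P$. Thus every word of $P$ begins with $000$ or $111$.

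For any $y\in\{0,1\}^{k-3}$, the word of $P$ adjacent to $100y$ must be $000y$. Since $P$ has minimum distance $3$, this forces $k=3$. So $C$ is equivalent to $R_3^n$, which is not a counterexample.
\end{proof}

\section{An irreducible representation}

Give $\mathbb R^\Omega$ its standard inner product. Let $V_i$ be the space of vectors supported on $Q_i$ with coordinate sum $0$. Then $W=\bigoplus_iV_i$ is an $X$-module of dimension $m(q-1)$, induced from the $X_i$-module $V_i$. For $x\in\Omega$, let $\bar x$ be the orthogonal projection onto $W$ of the corresponding basis vector. For a vertex $v$, put $\bar v=\sum_{x\in v}\bar x$, which is non-zero.

\begin{proposition}\label{irred}
$W$ is absolutely irreducible.
\end{proposition}

\begin{proof}
We first show that the vectors $\bar\alpha$, for $\alpha\in C$, span $W$. Let $E$ be the orthogonal projection of $W$ onto the orthogonal complement of their span, and suppose that $E\ne0$. The function $f(v)=\|E\bar v\|^2$ is $X$-invariant and vanishes on $C$.

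Fix $\alpha\in C$. For points $x,y,\dots$ of $\Omega\setminus\alpha$ in distinct entries, let $\alpha[x,y,\dots]$ be the vertex obtained by substituting them into $\alpha$. Put $w_x=E(\bar x-\bar a)$, where $a$ is the point of $\alpha$ in the same entry as $x$. Then
\[f(\alpha[x,y,\dots])=\|w_x+w_y+\cdots\|^2 .\]
The vectors $w_x$ with $x\in Q_i\setminus\alpha$ span $EV_i$. So the constant value of $f$ on $C_1$ is positive, and we rescale the inner product to make it $1$. The $w_x$ are then unit vectors. For $x,y$ in distinct entries,
\begin{equation}\label{gram}
\langle w_x,w_y\rangle=
\begin{cases}-1&\text{if }\alpha[x,y]\in C,\\ -1/2&\text{if }\alpha[x,y]\in C_1,\\ \kappa&\text{if }\alpha[x,y]\in C_2,\end{cases}
\end{equation}
where $\kappa$ does not depend on $\alpha$, $x$ or $y$.

If $\delta=4$, only the third case of \eqref{gram} occurs, and a codeword at distance $4$ from $\alpha$ gives $4+12\kappa=0$. So if $\delta=4$, or if (b) holds, all these inner products are at most $-1/3$. Five points in distinct entries then give a vector of squared length at most $5-20/3<0$. Hence (a) holds and $\delta=3$.

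Call $\{x,y,z\}$ a \emph{line} if $\beta=\alpha[x,y,z]\in C$. By local transitivity, every point of $\Omega\setminus\alpha$ is on a line. Let $T$ be the set of entries of the line $\{x,y,z\}$, and let $p\in\Omega\setminus\alpha$ have its entry outside $T$. Since $w_x+w_y+w_z=0$, the inner products of $w_p$ with $w_x,w_y,w_z$ sum to zero. They lie in $\{-1/2,\kappa\}$, so up to order they are
\[(0,0,0),\qquad(-\tfrac12,\tfrac14,\tfrac14)\qquad\text{or}\qquad(-\tfrac12,-\tfrac12,1),\]
with $\kappa=0$, $1/4$ or $1$ respectively.

Now apply \eqref{gram} at $\beta$ in place of $\alpha$. The vector attached to $p$ is unchanged, while the three points of $\alpha\setminus\beta$ have vectors $-w_x,-w_y,-w_z$. So the negatives of the three inner products also lie in $\{-1/2,\kappa\}$. Only $(0,0,0)$ survives. Thus $\kappa=0$, and $T$ equals
\[T(x)=\{j\in M: w_x\not\perp EV_j\}.\]

Let $x'\in\Omega\setminus\alpha$ be another point in the same entry $i$ as $x$. As $X_i$ is $2$-transitive on $Q_i$, we have $\|w_x-w_{x'}\|=1$, so $\langle w_x,w_{x'}\rangle=1/2$. Hence $w_{x'}$ is not orthogonal to one of $w_y,w_z$, say $w_y$. By \eqref{gram}, $\alpha[x',y]\in C_1$. So $x'$ and $y$ are on a common line, and $T(x')=T(y)=T(x)$.

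It follows that the sets $\{j:EV_i\not\perp EV_j\}$, for $i\in M$, are the entry sets of the lines, and that they form an $X$-invariant partition of $M$ into triples $T$. The spaces $\sum_{i\in T}EV_i$ are mutually orthogonal. So for every codeword $v$, the sum of $E\bar p$ over the three points $p\in v$ with entry in $T$ is zero. This fails for a neighbour of $\alpha$ that differs from $\alpha$ in $T$. Thus the projection of $C$ onto $T$ is not all of $Q^T$, contrary to Proposition~\ref{proj}. So the $\bar\alpha$ span $W$.

Finally, $X_\alpha$ has two orbits on $\Omega$, so its fixed space in $W$ is spanned by $\bar\alpha$. An $X$-endomorphism of $W$ therefore multiplies $\bar\alpha$ by a scalar, and it multiplies every $\bar\beta$ with $\beta\in C$ by the same scalar. So all such endomorphisms are scalars, and $W$ is absolutely irreducible.
\end{proof}

\begin{corollary}\label{mackey}
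For $i\ne j$, the actions of $X_{ij}$ on $Q_i$ and $Q_j$ are inequivalent. If $X$ is $2$-transitive on $M$, then $X_{ij}$ is transitive on $Q_i\times Q_j$, and so $q^2$ divides $|X_{ij}|$.
\end{corollary}

\begin{proof}
By Mackey's irreducibility criterion, $\operatorname{Hom}_{X_{ij}}(V_i,V_j)=0$. This gives the first assertion. If some element of $X$ interchanges $i$ and $j$, then $X_{ij}$ has non-zero fixed vectors in both of $V_i,V_j$ or in neither; hence in neither. Its fixed space in $(\mathbb R\oplus V_i)\otimes(\mathbb R\oplus V_j)$ is therefore one-dimensional.
\end{proof}

\section{Quasiprimitivity}

\begin{proposition}\label{quasi}
Every non-trivial normal subgroup of $X$ is transitive on $M$.
\end{proposition}

\begin{proof}
Otherwise some minimal normal subgroup $N$ has $n\ge2$ orbits on $M$, each of size $k\ge2$. Let $B$ be one of them, and let $Y$ and $L=L_B$ be the groups induced on $B\times Q$ by $X_B$ and $N$. By Proposition~\ref{proj}, $(Q^B,Y)$ is locally transitive. So a non-trivial normal subgroup of $Y$ fixes no word of $Q^B$. By Lemma~\ref{basic}(4), every normal subgroup of $Y$ that is transitive on $B$ is transitive on $B\times Q$.

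\emph{Step 1: $L$ is elementary abelian.}
Otherwise $L$ is a direct product of non-abelian simple groups. Let $J$ be the kernel of $Y$ on $B$, and let $L^*$ be the product of the simple factors of $L$ not contained in $J$. Then $L^*$ is normal in $Y$, is transitive on $B$, and meets $J$ trivially. So $J$ centralises a transitive group on $B\times Q$, and is semiregular. Hence $|J|$ divides $q$.

By Lemma~\ref{basic}(2), $q^kk$ divides $|Y|$, which divides $q\cdot k!$. So $q^{k-1}$ divides $(k-1)!$, which is impossible.

\emph{Step 2: $k=2$.}
The abelian group $L$ is regular on $B\times Q$. For $i\in B$, a complement to $L_i$ in $L$ is regular on $B$, so it fixes a word of $Q^B$. The stabiliser of that word in $L$ has order exactly $k$. Since $L$ is normal in $Y$, the same is true of every word.

Identifying $B\times Q$ with $L$, we see that every word is a coset of a subgroup of order $k$. Two adjacent words meet in $k-1$ points, so $k-1$ divides $k$. Hence $k=2$, and $L$ is a $2$-group.

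\emph{Step 3: halving the length.}
For each block $B$, let $A_B$ be the set of the $q$ elements of $L_B$ that interchange the two entries of $B$. Regard $\prod_BA_B$ as the vertex set of $H(n,q)$. The group $X$ acts on this graph by conjugation.

The kernel $K$ of $X$ on the set of blocks embeds in $S_2^n$, so it is abelian. It contains $N$, so it induces exactly the regular group $L_B$ on $B\times Q$. Thus $K$ acts trivially on $H(n,q)$, and $X/K$ is an entry-faithful group of automorphisms of $H(n,q)$.

Define $s:Q^M\to\prod_BA_B$ by letting $s(v)_B$ be the unique element of $A_B$ that interchanges the two points of $v$ in $B\times Q$. This map is $X$-equivariant, and it maps the neighbours of $v$ onto the neighbours of $s(v)$. Applying a non-identity element of $L_B\setminus A_B$ to a single block of $v$ gives a vertex $v^*$ with
\[d(v,v^*)=2\qquad\text{and}\qquad s(v^*)=s(v).\]

Let $D=s(C)$. This is an orbit of $X/K$, and the stabiliser of a word of $D$ is transitive on its neighbours. Since $q^n\nmid n!$, the set $D$ is not the whole vertex set. So $D$ has no adjacent words, and $s(C_1)=D_1$.

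Suppose that $D_2\ne\emptyset$. Lifting a path of length $2$ gives $v\in C_2$ with $s(v)\in D_2$. So (a) holds and $s(C_2)\subseteq D_2$. But for $\alpha\in C$, the vertex $\alpha^*$ lies in $C_1\cup C_2$ and has $s(\alpha^*)\in D$, a contradiction.

Therefore $D_2=\emptyset$, and in particular $|D|\ge2$. So $(D,X/K)$ satisfies hypothesis (b) of Theorem~\ref{core}. By the minimality of $m$, we have $n=3$ and $q=2$. Then $\dim W=6$, and $X$ embeds in $S_2\wr S_3\cong S_2\times S_4$. The irreducible characters of this group, and hence of its subgroups, have degree at most $3$. This contradicts Proposition~\ref{irred}.
\end{proof}

\section{The code is large}

The first bound adapts a standard inductive proof of the edge-isoperimetric inequality for the cube (see \cite{CFGS}). It uses only local transitivity.

\begin{lemma}\label{iso}
$|C|\ge q^{m/\delta}$.
\end{lemma}

\begin{proof}
Every probability vector $(p_1,\dots,p_q)$ satisfies
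\begin{equation}\label{entropy}
\sum_{u\ne v}\min(p_u,p_v)\le-(q-1)\sum_up_u\log_qp_u ,
\end{equation}
where the left sum is over ordered pairs. Indeed, on the simplex $p_1\ge\dots\ge p_q$ the left side is linear and the right side is concave. The extreme points are the uniform distributions on $k$ symbols, for $1\le k\le q$. There \eqref{entropy} reads $k-1\le(q-1)\log_qk$, which holds by concavity of the logarithm.

For $\alpha\in C$ and $x\in\Omega\setminus\alpha$, let $a$ be the number of codewords that contain $x$ and are at distance $\delta$ from $\alpha$. This number is positive and independent of $\alpha$ and $x$. For $A\subseteq C$, let $e(A)$ be the number of ordered pairs in $A$ at distance $\delta$. We claim that
\[e(A)\le a(q-1)|A|\log_q|A| .\]
This is clear for $|A|\le1$. Otherwise, split $A$ into parts $A_1,\dots,A_q$ according to the symbol in an entry that is not constant on $A$. Then
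\[e(A)\le\sum_ue(A_u)+a\sum_{u\ne v}\min(|A_u|,|A_v|),\]
and the claim follows by induction from \eqref{entropy}, with $p_u=|A_u|/|A|$. Since $e(C)=|C|\,a\,m(q-1)/\delta$, the lemma follows.
\end{proof}

\begin{lemma}\label{four}
Suppose that $q=2$ and $\delta=4$. For $\alpha\in C$, the sets of entries in which $\alpha$ differs from the codewords at distance $4$ form a $2$-$(m,4,\lambda)$ design. Moreover,
\[m\ne11,\qquad m|C|\ge2^{(2m-1)/3},\qquad |C|\ge2^{m/3}.\]
\end{lemma}

\begin{proof}
Every vertex at distance $2$ from $\alpha$ lies in the orbit $C_2$. It therefore has a constant number $\lambda+1\ge2$ of nearest codewords, which gives the design. These codewords differ from the vertex in disjoint pairs of entries, so $\lambda+1\le m/2$. The design has $\lambda m(m-1)/12$ blocks. For $m=11$ this requires $6\mid\lambda$, which is impossible.

Let $v\in C_i$ with $i\ge1$, let $\alpha$ be a nearest codeword, and let $S$ be the set of $i$ entries in which they differ. A block of the design at $\alpha$ meets $S$ in at most two entries. If it meets $S$ in exactly two, its codeword is also nearest to $v$. Changing $v$ in either of the other two entries of that block then gives a vertex of $C_{i-1}$.

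Fix $j\in S$. There are $\lambda(i-1)$ blocks containing $j$ and a second element of $S$, and each entry outside $S$ lies in at most $\lambda$ of them. So they cover at least $2(i-1)$ entries outside $S$. Hence $v$ has at least $3i-2$ neighbours in $C_{i-1}$.

Put $t=\lceil(m-1)/3\rceil$. Counting edges between $C_i$ and $C_{i+1}$ gives
\[(3i+1)|C_{i+1}|\le(m-3i+2)|C_i|\le3(t-i+1)|C_i| .\]
Thus $|C_{i+1}|\le\frac34\binom ti|C_1|$ for $i\ge1$. As $|C_1|=m|C|$, we obtain
\[2^m\le\Bigl(\tfrac1m+1+\tfrac34(2^t-1)\Bigr)|C_1|\le2^tm|C| .\]
Since $t\le(m+1)/3$, this proves that $m|C|\ge2^{(2m-1)/3}$.

For $m\ge12$ we have $2^{(m-1)/3}\ge m$, so $|C|\ge2^{m/3}$. For $5\le m\le10$, Fisher's inequality gives $|C|\ge m+1\ge2^{m/3}$.
\end{proof}

Since $\delta\le4$ and $3^{1/4}>2^{1/3}$, Lemmas~\ref{basic}(2), \ref{iso} and \ref{four} give, in all cases,
\begin{equation}\label{big}
|C|\ge\max\{2^{m/3},q^{m/4}\},\qquad |X|\ge m(q-1)\max\{2^{m/3},q^{m/4}\}.
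\end{equation}

\section{The remaining groups}\label{groups}

\begin{lemma}\label{list}
Let $G$ be a primitive group of degree $n$ with non-abelian socle $N$, and suppose that $|G|\ge n2^{n/3}$. Then one of the following holds:
\begin{enumerate}
\item for some $r\ge5$, $N$ is $A_r$ on $r$ points, $A_r$ on pairs, or $A_r\times A_r$ in product action on $r^2$ points;
\item $N=\PSL_2(r)$ on the projective line, with $5\le r\le32$;
\item $N$ and $n$ appear in Table~\ref{tab}.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\begin{tabular}{cllrr}
\hline
Part&$N$&Point stabiliser in $N$&$n$&$|G|$ at most\\ \hline
I&$\PSL_3(2)$&$S_4$&7&168\\
&$M_{11}$&$M_{10}$&11&7920\\
&$\PSL_3(3)$&$3^2{:}\GL_2(3)$&13&5616\\
&$\PSL_3(5)$&$5^2{:}\GL_2(5)$&31&372000\\
&$\Sp_6(2)$&$\PSU_4(2){:}2$&28&1451520\\
&$\Sp_6(2)$&$S_8$&36&1451520\\ \hline
II&$\PSL_2(11)$&$A_5$&11&660\\
&$A_7$&$\PSL_3(2)$&15&2520\\
&$\PSL_4(2)$&$2^3{:}\PSL_3(2)$&15&20160\\
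&$\PSL_3(4)$&$2^4{:}A_5$&21&120960\\
&$\PSU_4(2)$&$2^4{:}A_5$&27&51840\\
&$\PSL_5(2)$&$2^4{:}\PSL_4(2)$&31&9999360\\
&$\PSL_4(3)$&$3^3{:}\PSL_3(3)$&40&12130560\\
&$\PSL_6(2)$&$2^5{:}\PSL_5(2)$&63&20158709760\\ \hline
III&$M_{11}$&$\PSL_2(11)$&12&7920\\
&$M_{12}$&$M_{11}$&12&95040\\
&$M_{22}$&$\PSL_3(4)$&22&887040\\
&$M_{23}$&$M_{22}$&23&10200960\\
&$M_{24}$&$M_{23}$&24&244823040\\ \hline
\end{tabular}
\medskip
\caption{The groups in Lemma~\ref{list}(3).}\label{tab}
\end{table}

\begin{proof}
Mar\'oti \cite[Theorem 1.1]{Mar} proved that a primitive group $G$ of degree $n$ satisfies one of the following:
\begin{itemize}
\item $A_r^l\le G\le S_r\wr S_l$, in the product action on $l$-tuples of $k$-subsets, with $n=\binom rk^l$;
\item $G$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$ in its $4$-transitive action;
\item $|G|<n^{1+\lfloor\log_2n\rfloor}$.
\end{itemize}
In the first case $r\ge5$, and we may take $k\le r/2$. If $kl\ge3$, then $(r!)^l\,l!<n2^{n/3}$. So $kl\le2$, which is (1). The groups in the second case are in the table.

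In the third case $n<3\lfloor\log_2n\rfloor\log_2n$, so $n\le152$. The primitive groups of these degrees are listed in \cite[Appendix B]{DM} and \cite{RD}. Comparing their orders with $n2^{n/3}$ leaves only groups as in (1)--(3).
\end{proof}

Let $R$ be a non-trivial normal subgroup of $X$. It is transitive on $M$ by Proposition~\ref{quasi}. Its fixed space in $W$ is a proper submodule, hence zero, so $R$ fixes no vertex. By Lemma~\ref{basic}(4), $R$ is transitive on $\Omega$. In particular, $R$ is not regular on $M$, so it is non-abelian.

Let $N$ be the socle of $X$. We have shown that
\begin{equation}\label{Ni}
N_i\text{ is transitive on }Q_i,\qquad\text{and}\qquad N\not\le X_\alpha\ \text{ for }\alpha\in C.
\end{equation}
Choose an $X$-invariant partition of $M$ into $n\ge2$ blocks of size $k$, with $k$ maximal. Then $X$ acts primitively on the blocks, and faithfully by Proposition~\ref{quasi}. By \eqref{big}, Lemma~\ref{list} applies to this action.

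\begin{lemma}
$k=1$; that is, $X$ is primitive on $M$.
\end{lemma}

\begin{proof}
Suppose that $k\ge2$. Then $|X|\ge2n\,2^{2n/3}$ by \eqref{big}. Among the groups of Lemma~\ref{list}, this leaves only $N=A_n$ in its natural action and
\[N=\PSL_2(8),\ M_{11},\ M_{12},\ M_{23},\ M_{24}.\]
As $N$ is transitive on $M$, its block stabiliser has a subgroup of index $k$. Thus $k\ge3$ for $A_5$, $k\ge n-1$ for $A_n$ with $n\ge6$, and $k\ge7$ for $\PSL_2(8)$. For the Mathieu groups, $k\ge10$ unless $(N,n,k)=(M_{11},11,2)$.

Apart from this exception, every case contradicts $|X|\ge m2^{m/3}$ with $m=kn$. In the exceptional case $m=22$ and $N_i=A_6$. Then $q\ge6$ by \eqref{Ni}, which contradicts \eqref{big}.
\end{proof}

So $m=n$. We now go through the groups of Lemma~\ref{list}.

\subsection*{The alternating families}
Let $N=A_m$ act naturally. By Corollary~\ref{mackey}, $X_{ij}$ is transitive on $Q_i$ and $q^2\mid(m-2)!$. So $m\ge6$, and $X_i=A_{m-1}$ or $S_{m-1}$ acts faithfully and $2$-transitively on $Q_i$. This is not its natural action, in which $X_{ij}$ would fix a point. The other $2$-transitive actions of alternating and symmetric groups (see \cite[Section 7.7]{DM}) give
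\[(m,q)=(6,6),\ (7,6),\ (7,10),\ (8,15),\ (9,15).\]
None of these satisfies $q^2\mid(m-2)!$.

Let $N=A_r$ act on pairs, and take $i=\{1,2\}$ and $j=\{2,3\}$. The $3$-cycle $(1\,2\,3)$ centralises $X_{ij}$ and maps $Q_i$ to $Q_j$. This contradicts Corollary~\ref{mackey}.

Let $N=A_r\times A_r$, so that $N_i=A_{r-1}\times A_{r-1}$. By primitivity, $X_i$ interchanges the two factors. If $r\ge6$, then by \eqref{Ni} the $2$-transitive group induced on $Q_i$ has a minimal normal subgroup $A_{r-1}\times A_{r-1}$. This contradicts Burnside's theorem that such a subgroup is abelian or simple. If $r=5$, then $N_i$ has no subgroup of index $2$, so $q\ge3$. Now \eqref{big} gives $|X|\ge50\cdot3^{25/4}>28800=|S_5\wr S_2|$, a contradiction.

\subsection*{The groups $\PSL_2(r)$}
Take $i=\infty$ and $j=0$, so that $X_{ij}\le\Gamma\mathrm L_1(r)$. By Corollary~\ref{mackey}, $X_{ij}$ is transitive on $Q_i\times Q_j$. A cyclic group that is transitive on $Q_i$ and on $Q_j$ has orbits of length $q$ on their product. So $X_{ij}$ is not cyclic, and $r$ is not prime.

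For $r=8,9,16,25,27,32$, the order of $\Gamma\mathrm L_1(r)$ is $21,16,60,48,78,155$ respectively, and it must be divisible by $q^2$. The case $(r,q)=(16,2)$ contradicts \eqref{Ni}, because $N_i=2^4{:}15$ has no subgroup of index $2$. So $r\in\{9,25\}$ and $q\in\{2,4\}$. Now $X_i$ has a normal subgroup of odd order with metacyclic quotient, so it has no quotient $A_4$ or $S_4$. Hence $q=2$.

Let $\chi_i$ and $\chi_j$ be the sign characters of the actions of $X_{ij}$ on $Q_i$ and $Q_j$. They are distinct by Corollary~\ref{mackey}. Let $\omega$ generate $\F_r^\times$, so that $t:x\mapsto\omega^2x$ generates $N_{ij}$. By \eqref{Ni}, $\chi_i(t)=\chi_j(t)=-1$. So $t$ is not a square in $X_{ij}$, and $X$ does not contain $\PGL_2(r)$.

If $X\le\mathrm{P}\Sigma\mathrm L_2(r)$, then $X_{ij}$ is generated by $t$ and possibly the field automorphism. The element $x\mapsto-1/x$ of $N$ interchanges $i$ and $j$ and commutes with the field automorphism. This gives $\chi_i=\chi_j$, a contradiction. So $X$ is the remaining extension $N.2$, which is sharply $3$-transitive and non-split. All its involutions lie in $N$, and they fix points of $M$ because $r\equiv1\pmod4$.

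If $r=25$, it follows that the transitive group $X_\alpha$ is not regular on $M$. So $|C|\le15600/52=300<2^{26/3}$, contrary to \eqref{big}.

If $r=9$, then $X=M_{10}$. Its transitive subgroups in degree $10$ are $A_5$, $A_6$ and $M_{10}$; the maximal subgroup $5{:}4$ has two orbits of length $5$. By \eqref{Ni}, $X_\alpha\cong A_5$ and $|C|=12$. There are three cases.
\begin{itemize}
\item Case (b) is impossible, since $12\cdot11<2^{10}$.
\item If $\delta=4$, the design of Lemma~\ref{four} has $15\lambda/2$ blocks, hence at least $15$. This exceeds $|C|$.
\item If $\delta=3$, transitivity of $X_\alpha$ on $M$ makes the number of codewords at distance $3$ from $\alpha$ a multiple of $10$. Then $\sum_{\beta\in C}d(\alpha,\beta)\le40$, whereas this sum is $60$ by Lemma~\ref{basic}(3).
\end{itemize}

\subsection*{Parts II and III of Table~\ref{tab}}
In Part II the group $N_i$ is perfect, so $q\ge5$ by \eqref{Ni}. In every row $4m\cdot5^{m/4}>|X|$, contrary to \eqref{big}.

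In Part III the group $N_i$ has no proper subgroup of index less than $11$, so $q\ge11$. In every row $10m\cdot11^{m/4}>|X|$, again contrary to \eqref{big}.

\subsection*{Part I of Table~\ref{tab}}
Here $X=N$ is simple and $2$-transitive on $M$.

Let $X=\Sp_6(2)$. Then $X_i$ has a perfect subgroup of index $2$, so $q=2$ or $q\ge5$. The latter contradicts \eqref{big}. The former contradicts Proposition~\ref{irred}, because $\Sp_6(2)$ has no irreducible character of degree $28$ or $36$.

In the other four cases we claim that $q=2$. For $M_{11}$, we have $q^2\mid|X_{ij}|=72$, and $M_{10}$ has no subgroup of index $3$ or $6$. For $\PSL_3(p)$ with $p\in\{2,3,5\}$, every proper subgroup of order divisible by the prime $m$ lies in a Sylow normaliser $m{:}3$. Since $m(q-1)$ divides $|X_\alpha|$, we get $q\in\{2,4\}$. For $p=2$ and $p=3$ we have $|X_{ij}|=4$ and $36$, so Corollary~\ref{mackey} excludes $q=4$. For $p=5$, \eqref{big} excludes it. This proves the claim.

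As $X$ has no subgroup of index $2$, it preserves the parity of the weight of each vertex. In case (b), $C$ would be a whole parity class, so $2^{m-1}$ would divide $(m-1)!$. This is false, so (a) holds and $\delta=4$. Lemma~\ref{four} now excludes $m=11$. It also excludes $m=31$, since $|X|\ge m|C|\ge2^{61/3}>372000$.

Suppose that $m=7$. A Sylow $7$-subgroup of $X_\alpha$ fixes exactly two vertices. Its normaliser $7{:}3$ has odd order, so it fixes both. Hence $X_\alpha=7{:}3$ and $|C|=8$. The design of Lemma~\ref{four} has $7\lambda/2\le7$ blocks, so it is the unique $2$-$(7,4,2)$ design. Thus $C$ is equivalent to $\cS$ and $X\cong\PSL_3(2)$. This is not a counterexample.

Finally, suppose that $m=13$ and $X=\SL_3(3)$. The group $X_i$ has a unique subgroup of index $2$. So we may identify $\Omega$ with the non-zero vectors of the natural module $\F_3^3=\F_{27}$, the sets $Q_i$ being the pairs $\{x,-x\}$.

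Multiplication by the non-zero squares is a Sylow $13$-subgroup of $X$, so it fixes some $\alpha\in C$. Thus $\alpha$ is the set of squares or the set of non-squares. Composing the identification with $x\mapsto-x$ if necessary, we may assume that $\alpha$ is the set of squares.

For a vertex $v$, put $\sigma(v)=\sum_{x\in v}x\in\F_{27}$. The property $\sigma(v)\in v$ is $X$-invariant, and $\sigma(\alpha)=0$. For each of the twelve non-zero squares $y\ne1$, let $v_y\in C_2$ be obtained from $\alpha$ by replacing $1$ and $y$ with $-1$ and $-y$. Then
\[\sigma(v_y)=1+y\notin\{0,\pm1,\pm y\}.\]
So $\sigma(v_y)\in v_y$ if and only if $1+y$ is a square. Let $\eta$ be the quadratic character of $\F_{27}$. Since $1+1=-1$ is a non-square, the number of such $y$ is
\[\frac14\sum_{y\ne0,-1}(1+\eta(y))(1+\eta(1+y))=\frac{25+1-1-1}{4}=6 .\]
Thus six of the $v_y$ have the property and six do not. So $C_2$ is not an $X$-orbit, a contradiction.

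This completes the proof of Theorem~\ref{core}.\qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{ct}]
Suppose that $X$ is as in Theorem~\ref{main}. If $\delta\ge5$, then $C_2\ne\emptyset$ and Theorem~\ref{old} applies. If $\delta\in\{3,4\}$, then $(C,X)$ is locally transitive and Theorem~\ref{core} applies. In either case $C$ and $X$ are as listed.

Conversely, by Section~\ref{examples}, the codes in (i)--(iii) are completely transitive under entry-faithful groups. By Theorem~\ref{old}, the code $\cE$ is $2$-neighbour-transitive under an entry-faithful group but is not completely transitive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{additive}]
Let $X=\Aut(C)$, and let $K$ be its kernel on $M$. If $K=1$, then by Theorem~\ref{main} the code is equivalent to one in (i)--(iii), and these are linear. So assume that $K\ne1$.

The $2$-transitive group induced by $X_i$ on $Q_i$ is almost simple or affine. Gillespie and Hawtin \cite[Theorem 1.1]{GH} proved that if it is almost simple, $K\ne1$ and $\delta\ge3$, then an $(X,2)$-neighbour-transitive code is equivalent to $\Rep(3,q)$. So the group is affine. Hence $q$ is a prime power, and the socle $T_i$ of this group is elementary abelian and regular on $Q_i$.

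Let $N\le K$ be a minimal normal subgroup of $X$. The group it induces on $Q_i$ is non-trivial and normal, so it contains $T_i$. It is also characteristically simple, so it equals $T_i$. Identify each $Q_i$ with $\F_q$ so that $T_i$ acts by translations. Then $N$ is a non-trivial group of translations of $\F_q^m$ preserving $C$.
\end{proof}

\end{document}
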